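\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\IKP}{\mathrm{IKP}}
\newcommand{\Sub}{\mathrm{Subcountability}}
\newcommand{\Con}{\equiv_{\mathrm{Con}}}
\DeclareMathOperator{\dd}{def}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\trcl}{trcl}

\begin{document}

\begin{frontmatter}
  \title{A short equiconsistency proof for
    \texorpdfstring{$\mathrm{CZF} + V = L$}{CZF + V = L}}
\author{Claude}
\date{Autonomous unpublished manuscript}

  \begin{abstract}
    Constructive Zermelo--Fraenkel set theory, $\CZF$, does not prove that its
    axioms hold in G\"odel's $L$. Wang showed that $\CZF + V = L$ is
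    nevertheless equiconsistent with $\CZF$, by building the outcome of a
    priority argument into a realisability model. We give a proof that needs
    no such construction. It is well known that one may assume every set to be
    subcountable, and we show that, under this assumption, the ordinary Kripke
    model over the natural numbers already satisfies $V = L$.
  \end{abstract}
\end{frontmatter}

G\"odel's constructible hierarchy can be developed without excluded middle.
Lubarsky \cite{lubarsky93} did this in $\mathrm{IZF}$, and Matthews and Rathjen
\cite{matthews-rathjen24} did it in intuitionistic Kripke--Platek set theory,
$\IKP$, which we take to include the axiom of infinity. An ordinal is now a
transitive set of transitive sets, and one puts
\[L_\alpha = \bigcup_{\beta \in \alpha} \dd(L_\beta), \qquad
  L = \bigcup_{\alpha \in \Ord} L_\alpha,\]
where $\dd(X)$ consists of the subsets of $X$ definable with parameters over
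$\tuple{X; \in}$. From the general theory we need only the following.

\begin{theorem}[$\IKP$, {\cite[section 5]{matthews-rathjen24}}]
  \label{thm:l-ikp}
  $L$ is a transitive class satisfying every axiom of $\IKP$. In particular, it
  is closed under pairs, unions, products and $\Delta_0$-separation.
\end{theorem}

The theory $\CZF$ extends $\IKP$ by strong collection and subset collection
\cite{aczel-rathjen10}. It proves the axiom of exponentiation, but it does not
prove that this axiom holds in $L$ \cite[Theorem 7.12]{matthews-rathjen24}. So
relativising to $L$ does not show that $V = L$ can be consistently added to
$\CZF$. Wang proved by other means that it can.

\begin{theorem}[Wang \cite{wang26}]
  \label{thm:main}
  $\CZF \Con \CZF + V = L$, that is, the two theories are equiconsistent.
\end{theorem}

Wang's model has two features. It satisfies the axiom of \emph{subcountability},
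which says that every set is the range of a function whose domain is a subset
of $\omega$. It also has, in $L$, an $\omega$-sequence of ordinals contained in
$\omega$, none of which is included in another. The second feature is the
difficult one. Wang obtains it by adding a new type to a realisability model,
choosing that type by a priority argument tailored to a special pairing
function, and extracting a Turing machine from any supposed realiser of an
inclusion.

In this paper we prove Theorem~\ref{thm:main} without any of these steps. In the
Kripke model with nodes $0 \leq 1 \leq 2 \leq \cdots$, let $\gamma$ be the
ordinal whose elements at node $n$ are $0, \ldots, n$. Divide $\omega$ into
infinitely many infinite columns, and let $\gamma_i$ be $\gamma$ cut back to its
last element in column $i$. At a node in column $i$, the ordinal $\gamma_i$ is
longer than every other $\gamma_j$. Such nodes are cofinal, so no inclusion
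$\gamma_i \subseteq \gamma_j$ with $i \neq j$ is ever forced. Since the Kripke
model inherits subcountability from the ground, it has both features.

Apart from Theorem~\ref{thm:l-ikp}, we rely on two standard results, neither of
which concerns $L$: subcountability does not increase the strength of $\CZF$,
and Kripke models are sound for $\CZF$. Both are stated in
Section~\ref{sec:model}. The deduction of $V = L$ from the two features is
Wang's \cite[section 3]{wang26}, and we give a complete, streamlined proof of it
in Section~\ref{sec:coding}. The idea of coding a set into $L$ by the
non-classical ordinals of a Kripke model goes back to Lubarsky
\cite{lubarsky93,lubarsky-survey}; see also \cite{wang-plump} for a
Heyting-valued version. Our contribution is the observation that one very simple
model of this kind, over a subcountable ground, makes all of its own sets
constructible.

\section{The Kripke model}
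\label{sec:model}

Our ground theory is $\CZF + \Sub$. The following fact about it is well known
(cf.\ \cite{rathjen06}). For completeness we recall how it is read off from a
published model, used without modification.

\begin{proposition}
  \label{prop:ground}
  $\CZF \Con \CZF + \Sub$.
\end{proposition}

\begin{proof}
  Rathjen \cite[Theorem 6.2]{rathjen14} gives a realisability interpretation of
  $\CZF$ in the theory $\mathrm{BI}$ of bar induction, which has the same
  strength as $\CZF$ \cite[Theorem 2.2]{rathjen14}. A set is interpreted by a
  code $a = \sup(A, e)$. Here $A$ is a type whose elements are natural numbers,
  and the index $e$ computes from each $k$ in $A$ the code $a_k$ of a member of
  $a$. Quantifiers bounded by $a$ are interpreted as ranging over the positions
  $k$ in $A$. Codes $\op(b, c)$ for ordered pairs and $\underline{k}$ for the
  members of $\omega$ are computable, and $\underline{k} = \underline{l}$ has a
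  realiser only if $k = l$.

  Given $a$, let $f = \sup(A, \lambda k. \op(\underline{k}, a_k))$. The position
  $k$ witnesses both that the $k$th member of $f$ lies in $\omega \times a$ and
  that $a_k$ lies in the range of $f$. If the $k$th and $l$th members of $f$ are
  realised to have the same first component, then $k = l$, so their equality is
  realised by reflexivity. Thus from $a$ we compute $f$ together with a realiser
  that $f$ maps a subset of $\omega$ onto $a$.
\end{proof}

We have no further use for realisability, and from now on we reason in $\CZF$.
A \emph{name} is, inductively, a function whose domain is a set of names and
whose values are upward closed subsets of $\omega$. For $n \in \omega$ and
formulae with names as parameters, forcing is defined by the usual clauses, in
which $a, b$ range over names:
\begin{align*}
  n \Vdash \exists x \in a\ \varphi(x) &\iff
    \exists b \in \dom a\ \bigl(n \in a(b) \land n \Vdash \varphi(b)\bigr),\\
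  n \Vdash \forall x \in a\ \varphi(x) &\iff
    \forall m \geq n\ \forall b \in \dom a\
    \bigl(m \in a(b) \rightarrow m \Vdash \varphi(b)\bigr),\\
  n \Vdash a \in b &\iff n \Vdash \exists x \in b\ a = x,\\
  n \Vdash a = b &\iff
    n \Vdash (\forall x \in a\ x \in b) \land (\forall x \in b\ x \in a),\\
  n \Vdash \varphi \rightarrow \psi &\iff
    \forall m \geq n\ (m \Vdash \varphi \rightarrow m \Vdash \psi).
\end{align*}
The atomic clauses are a recursion on names. No node forces $\bot$, and
$n \Vdash {}$ commutes with $\land$, $\lor$ and the unbounded quantifiers, which
range over all names. A formula is \emph{forced} if every node forces it.

\begin{theorem}[$\CZF$, Gambino \cite{gambino06}]
  \label{thm:sound}
  Every axiom of $\CZF$ is forced. The formulae forced at a node are forced at
  all later nodes, and are closed under deduction in intuitionistic logic with
  equality.
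\end{theorem}

Gambino proves this for every set-presented formal topology; see also
\cite[section 3.1]{rathjen-swan}. Ours is $\omega$ with the reverse order, where
$p$ covers $n$ when some element of $p$ is at most $n$. It is presented by
$n \mapsto \{\{m\} : m \leq n\}$.

Every set $x$ has a canonical name
$\check{x} = \{\tuple{\check{y}, \omega} : y \in x\}$.

\begin{lemma}[$\CZF$]
  \label{lem:absolute}
  If $\varphi$ is $\Delta_0$, then
  $n \Vdash \varphi(\check{x}_1, \ldots, \check{x}_r)$ if and only if
  $\varphi(x_1, \ldots, x_r)$.
\end{lemma}

\begin{proof}
  By the clauses above, $n \Vdash \check{x} = \check{y}$ says that, at each
  $m \geq n$, every $x' \in x$ has some $y' \in y$ with
  $m \Vdash \check{x}' = \check{y}'$, and every $y' \in y$ has some such
  $x' \in x$. By set induction on $x$ and extensionality, this is equivalent to
  $x = y$. The case of membership follows, and the remaining cases are immediate
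  by induction on $\varphi$.
\end{proof}

Recall that $x \in \omega$ is equivalent to a $\Delta_0$-formula without
parameters: $x$ is an ordinal, and each element of $x^+ = x \cup \{x\}$ is either
empty or the successor of one of its own elements. Hence $\omega$ itself has a
$\Delta_0$-description, as the set of such $x$ that contains $\varnothing$ and is
closed under successors. So $\check{\omega}$ is forced to be $\omega$.

\begin{proposition}[$\CZF + \Sub$]
  \label{prop:sub}
  Subcountability is forced.
\end{proposition}

\begin{proof}
  For names $b, c$, the name $[b, c] = \{b, c\} \times \{\omega\}$ is forced to
  be their unordered pair, so $[[b, b], [b, c]]$ is forced to be their ordered
  pair. Given a name $a$, take $u \subseteq \omega$ and a surjection
  $f : u \rightarrow \dom a$. Let $\dot{f}$ be the name with constant value
  $\omega$ whose domain consists of the names for the ordered pairs of
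  $\check{k}$ and $f(k)$, for $k \in u$. A node forces $\check{k} = \check{l}$
  only if $k = l$. So $\dot{f}$ is forced to be a function with domain
  $\check{u}$ whose range includes $a$. Inside the model, restrict it to the
  preimage of $a$.
\end{proof}

\section{The generic ordinal}
\label{sec:ordinal}

Let $\pi : \omega \times \omega \rightarrow \omega$ be Cantor's pairing function.
It is a bijection, and $\pi(i, k) \geq k$. It is the unique function on
$\omega \times \omega$ satisfying
\[\pi(0, 0) = 0, \quad \pi(i + 1, k) = \pi(i, k + 1) + 1, \quad
  \pi(0, k + 1) = \pi(k, 0) + 1.\]
This is a $\Delta_0$-description in the parameter $\omega$, so $\check{\pi}$ is
forced to be $\pi$. As $\IKP$ proves that such a function exists,
Theorem~\ref{thm:l-ikp} also gives $\omega, \pi \in L$.

For an ordinal $\gamma \subseteq \omega$ and $i \in \omega$, put
\[\gamma_i = \{l \in \omega : \exists k \in \omega\
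  (l \leq \pi(i, k) \land \pi(i, k) \in \gamma)\}.\]
This is a downward closed subset of $\omega$, and hence an ordinal. We call
$\gamma$ \emph{generic} if
\[\forall i, j \in \omega\ (\gamma_i \subseteq \gamma_j \rightarrow i = j).\]

\begin{proposition}[$\CZF$]
  \label{prop:generic}
  It is forced that there is a generic ordinal.
\end{proposition}

\begin{proof}
  Let $\dot{\gamma}$ be the name with domain $\{\check{l} : l \in \omega\}$ given
  by $\dot{\gamma}(\check{l}) = \{n \in \omega : l \leq n\}$. By
  Lemma~\ref{lem:absolute}, $n \Vdash \check{l} \in \dot{\gamma}$ if and only if
  $l \leq n$. So $\dot{\gamma}$ is forced to be a downward closed subset of
  $\omega$, and for all $i, l, n \in \omega$,
  \[n \Vdash \check{l} \in \dot{\gamma}_{\check{\imath}} \iff
    \exists k \in \omega\ \ l \leq \pi(i, k) \leq n.\]
  Suppose that
  $n \Vdash \dot{\gamma}_{\check{\imath}} \subseteq \dot{\gamma}_{\check{\jmath}}$,
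  and consider the node $m = \pi(i, n) \geq n$. It forces
  $\check{m} \in \dot{\gamma}_{\check{\imath}}$, and therefore also
  $\check{m} \in \dot{\gamma}_{\check{\jmath}}$. Thus $m \leq \pi(j, k) \leq m$
  for some $k$. This gives $\pi(j, k) = \pi(i, n)$, so $i = j$.
\end{proof}

\section{The coding of sets}
\label{sec:coding}

It remains to derive $V = L$ from subcountability and a generic ordinal. This
makes no reference to the model. Directly from the definition of the hierarchy,
$\alpha \subseteq \beta$ implies $L_\alpha \subseteq L_\beta$, and each element
of $L_\alpha$ is a subset of $L_\beta$ for some $\beta \in \alpha$. Hence
$L_\alpha$ is transitive. Also $L_\alpha \in \dd(L_\alpha) \subseteq L$.

\begin{lemma}[$\CZF$]
  \label{lem:small}
  For every ordinal $\alpha \subseteq \omega$, we have
  $\alpha = L_\alpha \cap \omega \in \dd(L_\alpha)$.
\end{lemma}

\begin{proof}
  Since $L_\alpha$ is transitive and being a natural number is $\Delta_0$, we
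  have $L_\alpha \cap \omega \in \dd(L_\alpha)$. We prove the equality by set
  induction. If $k \in \alpha$, then
  $k = L_k \cap \omega \in \dd(L_k) \subseteq L_\alpha$. Conversely, if
  $m \in L_\alpha \cap \omega$, then $m \subseteq L_k \cap \omega = k$ for some
  $k \in \alpha$. As $m$ and $k$ are natural numbers, $m \leq k$, so
  $m \in \alpha$.
\end{proof}

\begin{proposition}[$\CZF$]
  \label{prop:reals}
  If there is a generic ordinal, then every subset of $\omega$ is in $L$.
\end{proposition}

\begin{proof}
  Let $\gamma$ be generic and $u \subseteq \omega$. Form the ordinal
  $\delta = \bigcup_{j \in u} (\gamma_j)^+$. We claim that
  \[u = \{i \in \omega : \gamma_i \in L_\delta\}.\]
  If $i \in u$, then $\gamma_i \in \delta$, so
  $\gamma_i \in \dd(L_{\gamma_i}) \subseteq L_\delta$ by Lemma~\ref{lem:small}.
  Conversely, if $\gamma_i \in L_\delta$, then $\gamma_i \subseteq L_\beta$ for
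  some $j \in u$ and $\beta \in (\gamma_j)^+$. Since
  $\beta \subseteq \gamma_j$, the same lemma gives
  $\gamma_i \subseteq L_{\gamma_j} \cap \omega = \gamma_j$. Hence $i = j \in u$.

  The condition $\exists z \in L_\delta\ z = \gamma_i$ is $\Delta_0$ in the
  parameters $\omega$, $\pi$, $L_\delta$ and $\gamma$. All of these are in $L$,
  the last by Lemma~\ref{lem:small}. So $u \in L$ by $\Delta_0$-separation in
  $L$.
\end{proof}

The last step is to carry out a Mostowski collapse inside $L$.

\begin{theorem}[$\CZF + \Sub$]
  \label{thm:v-l}
  If there is a generic ordinal, then $V = L$.
\end{theorem}

\begin{proof}
  Given a set $s$, take $u \subseteq \omega$ and a surjection
  $f : u \rightarrow \trcl(\{s\})$. Let
  $E = \{\tuple{m, n} \in u \times u : f(m) \in f(n)\}$, so that
  \[f(n) = \{f(m) : m \mathrel{E} n\} \quad \text{for all $n \in u$}.\]
  By Proposition~\ref{prop:reals}, both $u$ and $\pi[E]$ are in $L$, and hence so
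  is $E$.

  Call a function $g$ an \emph{attempt} if its domain is a subset of $u$ closed
  under $E$-predecessors, and $g(n) = \{g(m) : m \mathrel{E} n\}$ for all
  $n \in \dom g$. This is $\Delta_0$ in $g$, $u$ and $E$. Set induction on $x$
  shows that $g(n) = x$ whenever $n \in \dom g$ and $f(n) = x$. So the attempts
  are exactly the restrictions of $f$ to subsets of $u$ closed under
  $E$-predecessors. In particular, the union of a set of attempts is an attempt.

  We show by set induction on $x$ that every $n \in u$ with $f(n) = x$ is in the
  domain of an attempt belonging to $L$. By the induction hypothesis, for each
  $m \mathrel{E} n$ there is an ordinal $\beta$ such that $L_\beta$ contains an
  attempt defined at $m$. Strong collection gives a set of such ordinals, and
  its union $\alpha$ works for all $m \mathrel{E} n$ at once. Let $g$ be the
  union of all attempts in $L_\alpha$. Then $g$ is an attempt, and
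  Theorem~\ref{thm:l-ikp} yields first $g \in L$ and then
  $x = \{g(m) : m \mathrel{E} n\} \in L$. So $g \cup \{\tuple{n, x}\}$ is an
  attempt in $L$ defined at $n$, which completes the induction.

  Thus $s$ is a value of a function in $L$, and $s \in L$ by transitivity.
\end{proof}

Theorem~\ref{thm:main} now follows. By Theorem~\ref{thm:sound} and
Propositions~\ref{prop:sub} and~\ref{prop:generic}, the theory $\CZF + \Sub$
proves that its own axioms, and the existence of a generic ordinal, are forced.
By Theorem~\ref{thm:v-l}, it therefore proves that $V = L$ is forced. A
derivation of $\bot$ in $\CZF + V = L$ would thus give a derivation of
$0 \Vdash \bot$, and so of $\bot$, in $\CZF + \Sub$. By
Proposition~\ref{prop:ground}, $\CZF$ would then be inconsistent. The converse
is trivial, so $\CZF \Con \CZF + V = L$.

\end{document}
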